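\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]

\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Graphs with prescribed spectrum and Hong's problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hong asked how large the $k$-th adjacency eigenvalue of a graph of order $n$ can be. We prove that the maximum is
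\[
\left(\frac12+o(1)\right)\sqrt{\frac{n(n-k)}{k}}
\]
whenever $k\to\infty$ and $k\le n-2n^{2/3}$. The main ingredient is an asymptotic solution of the inverse eigenvalue problem for quasirandom graphs of any density: the non-principal eigenvalues can be prescribed arbitrarily, subject only to being $o(n)$ and having the right sum and sum of squares. In particular, a probability measure is a limiting spectral distribution of graphs, on the scale $\sqrt n$, if and only if it has mean $0$ and variance at most $1/4$. For fixed $k$, we show that the optimal constant in Hong's problem is a computable algebraic number.
\end{abstract}

\noindent
\textbf{Keywords:} Hong's problem, Inverse eigenvalue problem, Quasirandom graphs, Limiting spectral distribution, Signed graphs, Graph decompositions.

\section{Introduction}

\subsection{Hong's problem}

Let $G$ be a simple graph with $n$ vertices, $e(G)$ edges and \emph{adjacency matrix} $A(G)$. We list the eigenvalues of $A(G)$ as
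\[\lambda_1(G)\ge \lambda_2(G)\ge\cdots\ge\lambda_n(G),\]
and write $\lambda_k(n)$ for the maximum of $\lambda_k(G)$ over all graphs of order $n$. The following question dates from 1993.

\begin{problem}[Hong's problem \cite{Hong}]
Determine $\lambda_k(n)$ as a function of $k$ and $n$.
\end{problem}

Most work on this problem concerns the constants
\[c_k:=\sup_{n\ge k}\frac{\lambda_k(n)}{n},\]
which govern the case where $k$ is fixed and $n\to\infty$. Nikiforov \cite{Nikiforov} proved that $c_k\le 1/(2\sqrt{k-1})$, and used blowups of Taylor's strongly regular graphs to show that $c_k\sim 1/(2\sqrt{k})$. Sivashankar, Tang and Wakhare \cite{STW} related $c_k$ to projection constants and obtained
\begin{equation}\label{eq:STW}
\lambda_k(n)\le \frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}\,n-1.
\end{equation}
Together with examples of Linz \cite{Linz}, this determines $c_k$ for $k\in\{2,3,4,8,24\}$. Kumar, Mohar, Mojallal and Pragada \cite{KMMP} then showed that, for $k\ge3$, every graph attaining \eqref{eq:STW} comes from a maximal real equiangular tight frame.

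Less is known when $k$ grows with $n$. Nikiforov's examples have at least about $k^{3/2}$ vertices, and \eqref{eq:STW} is too large by a constant factor when $k$ is proportional to $n$. Indeed, a trace argument in the style of Brigham and Dutton \cite{BD} gives
\begin{equation}\label{eq:trace_bound}
\lambda_k(n)\le \frac n2\sqrt{\frac{n-k}{(k-1)(n-1)}}\qquad(2\le k<n);
\end{equation}
see Lemma \ref{lem:upper}. A graph that nearly attains \eqref{eq:trace_bound} has nearly the spectrum of a strongly regular graph. The classical families, such as Paley graphs and the graphs of Steiner equiangular tight frames \cite{FMT,GS}, give examples for special ratios, namely $k/n\to1/m$ and $k/n\to1-1/m$ with $m$ an integer.

\subsection{Connection to the inverse eigenvalue problem}

The bound \eqref{eq:trace_bound} uses only two facts. If $\rho=2e(G)/n^2$ is the \emph{density} of $G$, then $\lambda_1(G)\ge\rho n$, and so
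\begin{equation}\label{eq:two_traces}
\sum_{i=2}^n\lambda_i(G)=-\lambda_1(G),\qquad
\sum_{i=2}^n\lambda_i(G)^2=\rho n^2-\lambda_1(G)^2\le\rho(1-\rho)n^2 .
\end{equation}
The same facts give Mohar's bound on the sum of the $k$ largest eigenvalues \cite{Mohar} and the bound of Brooks, Linz and Lu on $\lambda_{i+1}-\lambda_{n-j}$ \cite{BLL}. The sharpness of these bounds is thus part of a broader question.

\begin{problem}\label{prob:inverse}
Apart from \eqref{eq:two_traces}, what asymptotic constraints do the eigenvalues of size $o(n)$ of a dense graph satisfy?
\end{problem}

The natural setting is that of quasirandom graphs, in which all non-principal eigenvalues have this size. Let $0<p<1$. Following Chung, Graham and Wilson \cite{CGW}, a sequence of graphs $G_n$ of order $n$ is \emph{$p$-quasirandom} if its density tends to $p$, $\lambda_1(G_n)=(p+o(1))n$, and $\max_{i\ge2}|\lambda_i(G_n)|=o(n)$. Throughout the paper,
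\[\omega:=p(1-p).\]

\subsection{Spectral distance and $p$-patterns}

A \emph{list} is a finite multiset of real numbers, and $\|\Lambda\|$ denotes the Euclidean norm of a list $\Lambda$. We write $\spec X$ for the list of eigenvalues of a symmetric matrix or a graph $X$. Let $\dist(\Lambda,\Lambda')$ be the least Euclidean distance between orderings of $\Lambda$ and $\Lambda'$, where both lists may first be padded with any number of zeros. This satisfies the triangle inequality and is subadditive under unions of lists. The Hoffman--Wielandt inequality \cite{HW} gives
\begin{equation}\label{eq:HW}
\dist(\spec X,\spec Y)\le\|X-Y\|_F
\end{equation}
for symmetric matrices $X,Y$ of the same order. After enough padding, an optimal pairing matches positive parts in order and negative parts in order. Hence, for non-increasing lists $(\lambda_i)$ and $(\mu_i)$ of the same length,
\begin{equation}\label{eq:sorted}
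\sum_i(\lambda_i-\mu_i)^2\le2\sum_i\left((\lambda_i^+-\mu_i^+)^2+(\lambda_i^--\mu_i^-)^2\right)=2\dist\big((\lambda_i),(\mu_i)\big)^2 .
\end{equation}

We will build our graphs from partially filled matrices. A \emph{$p$-pattern} is a symmetric matrix $T$ with zero diagonal, entries in $\{0,\,1-p,\,-p\}$, and $T\one=0$. Let $G_T$ be the graph whose edges are the positions of the positive entries of $T$.

\begin{lemma}\label{lem:pattern}
If $T$ is a $p$-pattern of order $n$, then
\[\dist\big(\spec G_T,\ \{pn\}\cup\spec T\big)^2\le n^2-\|T\|_F^2/\omega.\]
\end{lemma}

\begin{proof}
Suppose that $T$ has $N$ non-zero entries. They sum to zero, so $pN$ of them are positive and $\|T\|_F^2=\omega N$. With $J$ the all-ones matrix, $A(G_T)-pJ-T$ vanishes at these $N$ positions and equals $-p$ elsewhere. Since $T\one=0$, the spectrum of $pJ+T$ is $\{pn\}\cup\spec T$, up to a zero. Now apply \eqref{eq:HW}.
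\end{proof}

\subsection{Our contribution}

Our main result answers Problem \ref{prob:inverse} for quasirandom graphs: there are no further constraints. It holds at every density, and for all scales between $\sqrt n$ and $n$ simultaneously.

\begin{theorem}\label{thm:main}
Let $0<p<1$. For each $n$ in an infinite set of integers, let $\mu_2\ge\cdots\ge\mu_n$ be real numbers depending on $n$. There is a $p$-quasirandom sequence $(G_n)$ with
\[\sum_{i=2}^n\big(\lambda_i(G_n)-\mu_i\big)^2=o(n^2)\]
if and only if
\begin{equation}\label{eq:conditions}
\sum_{i=2}^n\mu_i=o(n^{3/2}),\qquad \sum_{i=2}^n\mu_i^2=(\omega+o(1))n^2,\qquad \max_i|\mu_i|=o(n).
\end{equation}
\end{theorem}

From this we obtain the asymptotic solution of Hong's problem for growing $k$.

\begin{theorem}\label{thm:Hong}
As $k\to\infty$, uniformly over all $n$ with $k\le n-2n^{2/3}$,
\[\lambda_k(n)=\left(\frac12+o(1)\right)\sqrt{\frac{n(n-k)}{k}}.\]
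If $k\to\infty$ and $\limsup k/n<1$, then the maximum of $\lambda_k$ over graph sequences with density tending to $p\in(0,1)$ is $(1+o(1))\sqrt{p(1-p)\,n(n-k)/k}$.
\end{theorem}

Some restriction on $n-k$ is needed, since $\lambda_{n-j}(n)\le 0$ when $n\ge4^{j+1}$ \cite{Nikiforov}. We do not determine $\lambda_k(n)$ for the last $2n^{2/3}$ indices. For bounded $k$ we do not find a closed formula, but we reduce the problem to a finite one. A \emph{closed blowup} of a graph replaces its vertices by cliques and its edges by complete bipartite graphs.

\begin{theorem}\label{thm:fixed}
For every $k$, there is a graph $H_k$ with at most $4^{\binom{k+1}{2}+1}$ vertices that has closed blowups of every large order $n$ with $\lambda_k=c_kn-O_k(1)$. Moreover, $c_k$ is an algebraic number, computable from $k$.
\end{theorem}

Theorem \ref{thm:main} also describes all limiting spectral distributions of graphs, quasirandom or not. Let $\nu_G$ be the uniform distribution on the list $\spec G/\sqrt n$. For random graphs, $\nu_G$ tends to a semicircle law.

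\begin{corollary}\label{cor:limits}
Let $0<p<1$. A probability measure on $\R$ is the weak limit of $\nu_{G_n}$ for some graphs $G_n$ of order $n\to\infty$ and density tending to $p$ if and only if it has mean $0$ and variance at most $p(1-p)$. If the density is unrestricted, the same holds with $1/4$ in place of $p(1-p)$.
\end{corollary}

The other two extremal problems mentioned above are also solved asymptotically.

\begin{corollary}\label{cor:sums}
Let the maxima below be taken over graphs of order $n$.
\begin{enumerate}[(i)]
\item If $k\to\infty$ and $k\le n-2n^{2/3}$, then $\max(\lambda_1+\cdots+\lambda_k)=(\frac12+o(1))\sqrt{nk(n-k)}$.
\item If $i,j\to\infty$ and $\limsup(i+j)/n<1$, then $\max(\lambda_{i+1}-\lambda_{n-j})=(\frac12+o(1))\,n\sqrt{1/i+1/j}$.
\end{enumerate}
\end{corollary}

We prove Theorem \ref{thm:main} in Section \ref{section:construction}. The eigenvalues of order $\sqrt n$ are modelled by one fixed signed graph, and the larger ones by complete multipartite graphs. We pack these models edge-disjointly into a complete graph and replace each vertex by a binary vector space. Different models use different characters of that space, so their spectra do not interact. This device goes back to Goethals and Seidel \cite{GS}, Wallis \cite{Wallis} and McFarland \cite{McFarland}. To make it work at an arbitrary density, we equalize the Fourier coefficients of a Boolean function, using quadratic forms with non-degenerate differences as in Cameron and Seidel \cite{CS}. The plan of spreading coefficients by quadratic phases and then packing frequencies by a hypergraph matching is modelled on recent work on flat Littlewood polynomials \cite{OpenAI}.

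The remaining results are proved in Section \ref{section:extremal}.

\section{Constructions and realization}\label{section:construction}

This section is devoted to Theorem \ref{thm:main}. Besides the prime number theorem in arithmetic progressions, we use two classical packing results.

\begin{theorem}[Wilson \cite{Wilson}]\label{thm:Wilson}
Let $F$ be a graph with $e\ge1$ edges. For all sufficiently large $q\equiv1\pmod{2e}$, the edges of $K_q$ can be partitioned into copies of $F$.
\end{theorem}

\begin{theorem}[Pippenger, see {\cite[Section 4.7]{AS}}]\label{thm:Pippenger}
For every $s\ge2$ and $\eps>0$, there is $\delta>0$ with the following property. If an $s$-uniform hypergraph is $D$-regular with $D\ge1$, and any two vertices lie in at most $\delta D$ common edges, then some matching covers all but at most an $\eps$-fraction of the vertices.
\end{theorem}

\subsection{Boolean functions and quadratic forms}

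A number is \emph{dyadic} if it has the form $a/2^j$ with $a,j$ integers. A \emph{signing} of $[h]=\{1,\dots,h\}$ is a choice of signs $\sigma_{uv}=\sigma_{vu}\in\{\pm1\}$ for all distinct $u,v\in[h]$.

\begin{lemma}\label{lem:boolean}
For every dyadic $p\in[0,1]$, there are $d$ and a function $f:\F_2^d\to\{0,1\}$ of the form
\begin{equation}\label{eq:f}
f(z)=p+\sum_{c\in C}\eps_c\,2^{-k_c}(-1)^{c\cdot z},
\end{equation}
where $C\subseteq\F_2^d\setminus\{0\}$, $\eps_c\in\{\pm1\}$, and the $k_c$ are positive integers.
\end{lemma}

\begin{proof}
Constant functions work for $p\in\{0,1\}$. If $f$ works for $p$, then $1-f$ works for $1-p$. By induction on the denominator, it suffices to pass from $p$ to $p/2$. Take a new variable $y_a\in\F_2$ for each $a\in\F_2^d$ and consider
\[
f(z)\,\frac{1+(-1)^{y_z}}{2}=\frac{f(z)}2+2^{-d-1}\sum_{a:\,f(a)=1}\ \sum_{c\in\F_2^d}(-1)^{c\cdot a}(-1)^{c\cdot z+y_a}.
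\]
The left-hand side takes values in $\{0,1\}$. The characters in the double sum are distinct and non-trivial, and none of them occurs in $f$.
\end{proof}

For a field $\F$ of order $2^e$, let $\psi(x):=(-1)^{\Tr x}$, where $\Tr:\F\to\F_2$ is the trace.

\begin{lemma}\label{lem:forms}
Let $\tau$ be a signing of $[h]$ and let $|\F|=2^e$ with $e\ge h$. There are functions $Q_u,Q_{uv}:\F^2\to\F$ such that, for all $u\ne v$, $x\in\F^2$ and $t\in\F\setminus\{0\}$,
\[
\sum_{y\in\F^2}\psi\big(t\,(Q_u(y)+Q_v(y)+x\cdot y)\big)=\tau_{uv}\,2^e\,\psi\big(t\,Q_{uv}(x)\big).
\]
\end{lemma}

\begin{proof}
Take $a_1,\dots,a_h\in\F$ linearly independent over $\F_2$. For each $v$, the elements $(a_u+a_v)^2$ with $u<v$ are also independent. We can therefore choose $b_1,\dots,b_h\in\F$ one after another so that $\psi\big((b_u+b_v)(a_u+a_v)^2\big)=\tau_{uv}$ for all $u<v$. Define
\[Q_u(y):=a_uy_1y_2+b_uy_1^2+a_u^4y_2^2.\]
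Fix $u\ne v$ and write $Q:=Q_u+Q_v=ay_1y_2+by_1^2+a^4y_2^2$, where $a=a_u+a_v\ne0$ and $b=b_u+b_v$. With $x^*:=(x_2/a,x_1/a)$ and $Q_{uv}(x):=Q(x^*)$, we have
\[Q(y)+x\cdot y=Q(y+x^*)+Q_{uv}(x).\]
It remains to evaluate $\sum_y\psi(tQ(y))$. Since $\psi(tby_1^2)=\psi(\sqrt{tb}\,y_1)$, the sum over $y_1$ vanishes unless $tay_2=\sqrt{tb}$. For this value of $y_2$ we have $ta^4y_2^2=ba^2$, so the total is $2^e\psi(ba^2)=2^e\tau_{uv}$.
\end{proof}

We now split each coefficient in \eqref{eq:f} into parts of one common size.

\begin{lemma}\label{lem:linked}
Let $p\in(0,1)$ be dyadic and let $\sigma$ be a signing of $[h]$, where $h\ge2$. There are a finite $\F_2$-vector space $V$, a set $\Sigma$ of non-trivial characters of $V$, functions $\theta_1,\dots,\theta_h:\Sigma\to\{\pm1\}$, and a power of two $M$ such that $|\Sigma|=\omega M^2\ge2$ and
\begin{equation}\label{eq:linked}
\frac{\sigma_{uv}}{M}\sum_{\chi\in\Sigma}\theta_u(\chi)\theta_v(\chi)\chi(\zeta)\in\{1-p,\,-p\}\qquad(u\ne v,\ \zeta\in V).
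\end{equation}
\end{lemma}

\begin{proof}
Take $f$ as in \eqref{eq:f}, and put $C_0:=C\cup\{0\}$ and $k_0:=0$. For $b\in C_0$, let $E_b$ be the field of order $2^{e_b}$, where $e_b:=k_b+d+h$, and let $\psi_b$ be its character defined above. Choose an $\F_2$-linear map $\iota_b:\F_2^d\to E_b$ with kernel $\{0,b\}$. Thus, for $c\in C$, we have $\iota_b(c)=0$ if and only if $b=c$. Apply Lemma \ref{lem:forms} in $E_b$ with the signing
\[
\tau^b_{uv}:=\eps_b\quad(b\in C),\qquad \tau^0_{uv}:=\sigma_{uv}\prod_{c\in C}\eps_c,
\]
to obtain functions $Q_u^b$ and $Q^b_{uv}$.

Let $V:=\F_2^d\times\prod_{b\in C_0}E_b^2$, with elements $\zeta=(z,x)$. For $c\in C$ and $y\in\prod_{b\in C_0\setminus\{c\}}E_b^2$, define
\[
\chi_{c,y}(z,x):=(-1)^{c\cdot z}\prod_{b\ne c}\psi_b\big(\iota_b(c)\,x_b\cdot y_b\big),\qquad
\theta_u(\chi_{c,y}):=\prod_{b\ne c}\psi_b\big(\iota_b(c)\,Q^b_u(y_b)\big).
\]
The characters $\chi_{c,y}$ are distinct and non-trivial, and there are at least two of them. Let $\Sigma$ be the set they form. By Lemma \ref{lem:forms},
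\[
\sum_y\theta_u(\chi_{c,y})\theta_v(\chi_{c,y})\chi_{c,y}(z,x)
=(-1)^{c\cdot z}\prod_{b\ne c}\tau^b_{uv}\ \prod_{b\ne c}2^{e_b}\ \prod_{b\ne c}\psi_b\big(\iota_b(c)\,Q^b_{uv}(x_b)\big).
\]
The first product equals $\sigma_{uv}\eps_c$. The second equals $M2^{-k_c}$, where $M:=2^{-d-h}\prod_{b\in C_0}2^{e_b}$. The third can be extended to all $b\in C_0$ because $\iota_c(c)=0$. It is then a character in $c$, so it equals $(-1)^{c\cdot w}$ for some $w\in\F_2^d$ depending only on $u,v,x$. Summing over $c\in C$, we find that the expression in \eqref{eq:linked} is $f(z+w)-p$. Its mean square over $V$ is $\omega$, so Parseval's identity gives $|\Sigma|=\omega M^2$.
\end{proof}

\subsection{From signed graphs to $p$-patterns}

A \emph{signed graph} is identified with its signed adjacency matrix, a symmetric $\{0,\pm1\}$-matrix with zero diagonal. Given a signing $\sigma$ of $[h]$, a \emph{$\sigma$-graph} is a graph $\Gamma$ with a proper colouring $\kappa:V(\Gamma)\to[h]$. It determines a signed graph $S(\Gamma)$, in which an edge $ij$ has sign $\sigma_{\kappa(i)\kappa(j)}$.

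\begin{lemma}\label{lem:lift}
Let $p,\sigma,M$ be as in Lemma \ref{lem:linked}, let $s:=\omega M^2$, and let $\eps>0$. The following holds for every sufficiently large power of two $m$. Let $\Gamma_1,\dots,\Gamma_N$ be edge-disjoint $\sigma$-graphs with vertices in a finite set $Y$, such that each $i\in Y$ belongs to at most $(1-\eps)m/s$ of them. Then there is a $p$-pattern $T$, made of $m\times m$ blocks indexed by $Y\times Y$, whose non-zero eigenvalues are those of
\[\frac mM\bigoplus_{a=1}^N S(\Gamma_a)\otimes I_s .\]
The block $(i,j)$ of $T$ is zero unless $ij$ is an edge of some $\Gamma_a$.
\end{lemma}

\begin{proof}
Let $\Omega$ be an $\F_2$-vector space with $m$ elements. Consider the $s$-uniform hypergraph on the non-trivial characters of $\Omega$ whose edges are the sets $\{\chi\circ\pi:\chi\in\Sigma\}$, for linear surjections $\pi:\Omega\to V$. The group $GL(\Omega)$ preserves this hypergraph and is $2$-transitive on its $m-1$ vertices. So the hypergraph is regular, say of degree $D$, and any two vertices lie in $D(s-1)/(m-2)$ common edges. By Theorem \ref{thm:Pippenger}, for large $m$ there is a family of at least $(1-\eps)m/s$ surjections $\pi$ such that all the characters $\chi\circ\pi$ are distinct.

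For each $i\in Y$, assign distinct members $\pi_{i,a}$ of this family to the graphs $\Gamma_a$ containing $i$. Let $\kappa_a$ be the colouring of $\Gamma_a$. For $i\in V(\Gamma_a)$ and $\chi\in\Sigma$, let $\phi_{a,i,\chi}\in\R^{Y\times\Omega}$ be supported on $\{i\}\times\Omega$, with
\[\phi_{a,i,\chi}(i,x):=m^{-1/2}\,\theta_{\kappa_a(i)}(\chi)\,\chi(\pi_{i,a}x).\]
These vectors are orthonormal and orthogonal to $\one$. Therefore
\[
T:=\frac mM\sum_{a=1}^N\ \sum_{i,j\in V(\Gamma_a)}\ \sum_{\chi\in\Sigma}S(\Gamma_a)_{ij}\,\phi_{a,i,\chi}\,\phi_{a,j,\chi}^\top
\]
has the stated eigenvalues and zero blocks, and $T\one=0$. Suppose that $ij$ is an edge of $\Gamma_a$, with end colours $u\ne v$. No other graph contains this edge, so the entry of $T$ at $((i,x),(j,y))$ is the expression in \eqref{eq:linked} with $\zeta=\pi_{i,a}x+\pi_{j,a}y$. Hence $T$ is a $p$-pattern.
\end{proof}

\subsection{Signed graphs with prescribed spectrum}

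Any list with sum zero is the spectrum of a weighted graph. The next lemma removes the weights.

\begin{lemma}\label{lem:signed}
Let $g\ge2$ be a power of two, let $\xi_1,\dots,\xi_g\in\R$ satisfy $\sum_u\xi_u=0$ and $\sum_u\xi_u^2=g$, and let $0<\eps<1$. For every sufficiently large real $\Delta$, there is a signed graph $S$ such that:
\begin{enumerate}[(i)]
\item all degrees of $S$ lie between $(1-\eps)\Delta$ and $(1+\eps)\Delta$;
\item $\spec S$ consists of equally many copies of numbers $\sqrt\Delta\,\xi_1',\dots,\sqrt\Delta\,\xi_g'$ with $|\xi_u'-\xi_u|\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be an orthogonal matrix with entries $\pm g^{-1/2}$, and put $H:=O\diag(\xi)O^\top$. Then $H$ has zero diagonal and $H^2$ has unit diagonal, so the rows of $H$ are unit vectors.

Call $m$ a \emph{Hadamard order} if there is an orthogonal matrix of order $m$ with entries $\pm m^{-1/2}$. By Paley's construction, $\ell+1$ is a Hadamard order for every prime $\ell\equiv3\pmod4$. So the ratio of consecutive Hadamard orders tends to $1$. Fix a large number $c$ and Hadamard orders $m_{uv}=m_{vu}$ such that
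\[\left|\frac{c}{m_{uv}}-|H_{uv}|\right|<\frac{\eps}{3g}\qquad(u\ne v).\]
As $\Delta\to\infty$, we can choose Hadamard orders $m_u$ with
\[D_u:=m_u\prod_{w\ne u}m_{uw}=(1+o(1))\,c\sqrt\Delta\qquad(u\in[g]).\]
Let $H'$ be the symmetric matrix with zero diagonal whose $(u,v)$-entry has modulus $\sqrt{D_uD_v}/(m_{uv}\sqrt\Delta)$ and the sign of $H_{uv}$ (positive if $H_{uv}=0$). Then $\|H'-H\|_F\le\eps/3$ for large $\Delta$.

We have now attached a Hadamard order $m_B$ to each $B\subseteq[g]$ of size one or two. Let $O_B$ be a corresponding orthogonal matrix, and define
\[
U_u:=\bigotimes_B U_{u,B},\qquad U_{u,B}:=\begin{cases}O_B& u\in B,\\ I_{m_B}& u\notin B.\end{cases}
\]
For $u\ne v$, the factor of $U_u^\top U_v$ at $B$ is $O_B$ or $O_B^\top$ if $B$ contains exactly one of $u,v$, and is the identity otherwise. So every non-zero entry of $U_u^\top U_v$ has modulus $m_{uv}/\sqrt{D_uD_v}$. It follows that the block matrix
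\[S:=\big(\sqrt\Delta\,H'_{uv}\,U_u^\top U_v\big)_{u,v\in[g]}\]
is a signed graph. A vertex in block $u$ has degree $\Delta\sum_v(H'_{uv})^2$, which gives (i). Since $S$ is orthogonally similar to $\sqrt\Delta\,H'\otimes I$, Weyl's inequality gives (ii).
\end{proof}

\subsection{Spectra of quasirandom graphs}

Let $K_q[w]$ denote the complete $q$-partite graph with parts of size $w$. If $\ell\ge q$ is a prime dividing $w$, then $K_q[w]$ decomposes into $\ell^2$ copies of $K_q[w/\ell]$. To see this, index the parts by $q$ distinct elements $x\in\F_\ell$, divide each part into equal subsets indexed by $y\in\F_\ell$, and take one copy for each line $y=ax+b$. We call this \emph{splitting by $\ell$}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Necessity.} By \eqref{eq:two_traces}, the non-principal eigenvalues of a $p$-quasirandom sequence satisfy \eqref{eq:conditions}. These conditions are preserved by perturbations of Euclidean norm $o(n)$.

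\textbf{Sufficiency.} Write $\mu$ for the list $\mu_2,\dots,\mu_n$, and put
\[\delta_n:=\frac1n\min_G\ \dist\big(\spec G,\ \{pn\}\cup\mu\big),\]
where $G$ ranges over graphs of order $n$. It suffices to show that $\delta_n\to0$. Indeed, \eqref{eq:sorted} then gives the required estimate, and the minimizers are $p$-quasirandom because $2e(G)=\|\spec G\|^2$. Replacing $p$ by a nearby $p'$ and multiplying $\mu$ by $\sqrt{p'(1-p')/\omega}$ changes $\delta_n$ by $O(|p-p'|)$. So we may assume that $p$ is dyadic. Finally, it is enough to prove that every subsequence has a further subsequence along which $\delta_n\to0$.

We first separate the eigenvalues of order $\sqrt n$ from the larger ones. The uniform distributions on the lists $\mu/\sqrt n$ have bounded second moments. Passing to a subsequence, we may assume that they converge weakly to a probability measure $\nu$, and also that
\[n=(\gamma+o(1))\,4^{j},\qquad\text{where } j=\lfloor\log_4n\rfloor\text{ and }\gamma\in[1,4]\text{ is fixed}.\]
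By \eqref{eq:conditions}, uniform integrability and Fatou's lemma, $\nu$ has mean $0$ and variance $\beta\omega$ for some $\beta\in[0,1]$. Let $\mu'$ consist of the entries with $|\mu_i|\le R\sqrt n$, and let $\mu''$ consist of the others. If $R=R(n)\le\sqrt n$ tends to infinity slowly enough, then
\begin{equation}\label{eq:split}
\|\mu'\|^2=(\beta+o(1))\,\omega n^2,\qquad \|\mu''\|^2=(1-\beta+o(1))\,\omega n^2 .
\end{equation}
The list $\mu''$ has at most $n/R^2=o(n)$ entries. So the distribution of $\mu'/\sqrt n$ converges to $\nu$ together with its second moment. Equivalently, the quantile functions converge in $L^2(0,1)$.

Fix $0<\eps<1/10$. From now on $n$ is large, and the constants in $O(\cdot)$ depend only on $p$. Suppose that $\beta>0$. Average the quantile function of $\nu$ over $g$ equal intervals, where $g$ is a large fixed power of two, and rescale. This gives a list $\xi$ as in Lemma \ref{lem:signed} such that
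\begin{equation}\label{eq:xi}
\dist\big(\mu',\ \lceil n/g\rceil\text{ copies of }\sqrt{\beta\omega n}\,\xi\big)\le\eps n.
\end{equation}
Let $S$ be the signed graph given by Lemma \ref{lem:signed} for
\begin{equation}\label{eq:Delta}
\Delta:=(1+4\eps)\,\beta\omega\gamma\,4^{j_0},
\end{equation}
where $j_0$ is a large fixed integer. By Theorem \ref{thm:Wilson} and Dirichlet's theorem, we can fix a prime $q\ge2/(\beta\eps)$ such that $K_q$ decomposes into copies of the underlying graph of $S$. If $\beta=0$, fix any prime $q\ge2/\eps$.

In $[n]$, choose $q^2$ disjoint \emph{cells} of size $\lfloor n/q^2\rfloor$, indexed by the points of $\F_q^2$. Put $q':=\lfloor\beta q\rfloor$. Colour the lines $y=ax+b$ \emph{red} for $q'$ of the slopes $a$, and \emph{blue} for the other $q-q'$ slopes. A pair of vertices in distinct cells receives the colour, if any, of the line through these cells. We will realize $\mu'$ on the red pairs and $\mu''$ on the blue pairs.

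\begin{claim}[Eigenvalues of order $\sqrt n$]\label{claim:bulk}
There is a $p$-pattern $T'$ of order $n$, supported on red pairs, with $\dist(\spec T',\mu')=O(\sqrt\eps\,n)$. Its operator norm is at most $C_\eps\sqrt n$, where $C_\eps$ does not depend on $n$.
\end{claim}

\begin{proof}
If $\beta=0$, take $T'=0$. Otherwise, extend the signs of $S$ to a signing $\sigma$ of its vertex set, and let $M$ and $s=\omega M^2$ be as in Lemma \ref{lem:lift}. Put $m:=M2^{j-j_0}$. By \eqref{eq:Delta},
\begin{equation}\label{eq:scale}
\left(\frac mM\right)^2\Delta=(1+4\eps+o(1))\,\beta\omega n,\qquad\text{that is,}\qquad
\frac{\beta n}{m\Delta}=\frac{1}{1+4\eps+o(1)}\cdot\frac ms .
\end{equation}
Let $w$ be the largest prime with $wm\le n/q^2$. Then $w\to\infty$ and $wm=(1-o(1))n/q^2$. In each cell choose $w$ disjoint sets of size $m$, called \emph{atoms}, and let $Y$ be the set of all atoms.

Each red line defines a copy of $K_q[w]$ on $Y$, with one part in each of its cells. Split it by $w$ into copies of $K_q$, and decompose these into copies of the underlying graph of $S$. We obtain edge-disjoint $\sigma$-graphs $\Gamma_a$ with $S(\Gamma_a)\cong S$. In their union, every atom has degree $q'(q-1)w$, which lies between $(1-2\eps)\beta n/m$ and $\beta n/m$. Note that $(1-\eps)^2(1+4\eps)>1$. So, by Lemma \ref{lem:signed}(i) and \eqref{eq:scale}, the number of graphs $\Gamma_a$ containing a given atom lies between $(1-O(\eps))m/s$ and $(1-\eps)m/s$.

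Apply Lemma \ref{lem:lift}, and extend the resulting pattern by zeros to a pattern $T'$ on $[n]$. Since $m|Y|=(1-o(1))n$, we have
\[n':=s\sum_a|V(\Gamma_a)|=(1-O(\eps))\,n.\]
Up to zeros, $\spec T'$ consists of $n'/g$ copies of the list $(m/M)\sqrt\Delta\,\xi'$. Here $(m/M)\sqrt\Delta=(1+O(\eps))\sqrt{\beta\omega n}$ by \eqref{eq:scale}, and $\|\xi'-\xi\|\le\eps\sqrt g$. Both assertions now follow from \eqref{eq:xi} and $\|\xi\|=\sqrt g$.
\end{proof}

\begin{claim}[Larger eigenvalues]\label{claim:large}
There is a $p$-pattern $T''$ of order $n$, supported on blue pairs, with $\dist(\spec T'',\mu'')=O(\sqrt\eps\,n)$ and $\rank T''=o(n)$.
\end{claim}

\begin{proof}
If $\beta=1$, take $T''=0$. Suppose that $\beta<1$. We choose $\sigma,M,s,m$ and the atoms afresh. Let $\sigma$ be a signing of $[2q]$ that is positive among the first $q$ colours and negative among the last $q$. Let $M,s$ be as in Lemma \ref{lem:lift}, and let $m$ be the power of two with $\sqrt n\le m<2\sqrt n$.

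A copy of $K_q[w]$ can be made into a $\sigma$-graph with all edges positive, or with all edges negative. In Lemma \ref{lem:lift}, it then contributes $s$ \emph{main} eigenvalues equal to $\pm(q-1)wm/M$, and $s(q-1)$ \emph{minor} eigenvalues equal to $\mp wm/M$. The sum of squares of the minor eigenvalues is $1/(q-1)\le\eps$ times that of the main ones.

Fix $L\ge q$ such that $[x,(1+\eps)x]$ contains a prime for every $x\ge L$. Let $\mathcal P$ be the set of primes in $[L,2qL]$, and let $P$ be their product. Let $q^{t_1}$ be the largest power of $q$ not exceeding $\sqrt n/R$, and let $W$ be the largest multiple of $Pq^{t_1}$ with $Wm\le n/q^2$. Since $Pq^{t_1}=o(\sqrt n)$, we have $Wm=(1-o(1))n/q^2$. Choose $W$ disjoint atoms of size $m$ in each cell, and put
\[Z:=(q-1)Wm/M.\]
Then $Z\le n$, and $Z/n$ is bounded away from $0$.

Each of the $q(q-q')$ blue lines defines a copy of $K_q[W]$ on the atoms, which we call a \emph{piece of level $0$}. Splitting a piece of level $t<t_1$ by $q$ gives $q^2$ \emph{pieces of level $t+1$}. If instead we split a piece of level $t\le t_1$ by $\ell\in\mathcal P$ and give all resulting graphs the same sign, then we obtain $s\ell^2$ main eigenvalues equal to $\pm Z/(\ell q^t)$. Call such a list a \emph{batch of level $t$}. Its sum of squares is $sZ^2q^{-2t}$.

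Next we approximate $\mu''$ by batches. For an entry $\mu_i$ of $\mu''$, write $(1+\eps)Z/|\mu_i|=xq^t$ with $x\in[L,qL)$ and $t$ an integer. Since $R\sqrt n<|\mu_i|=o(n)$, we have $t_0\le t\le t_1$ for some $t_0=t_0(n)\to\infty$. Choose $\ell\in\mathcal P\cap[x,(1+\eps)x]$, and replace $\mu_i$ by the number $\tilde\mu_i$ of the same sign and of modulus $Z/(\ell q^t)$. Then
\begin{equation}\label{eq:round}
(1+\eps)^{-2}|\mu_i|\le|\tilde\mu_i|\le(1+\eps)^{-1}|\mu_i|.
\end{equation}
Group the $\tilde\mu_i$ with the same sign, $\ell$ and $t$ into batches, and discard the remainders. The discarded entries have sum of squares at most $2|\mathcal P|\,sZ^2\sum_{t\ge t_0}q^{-2t}=o(n^2)$. By \eqref{eq:split} and \eqref{eq:round}, the levels $t$ of the batches satisfy
\begin{equation}\label{eq:Kraft}
\sum_{\text{batches}}q^{-2t}\le\frac{\|\mu''\|^2}{(1+\eps)^2sZ^2}=\frac{(1-\beta+o(1))\,q^4}{(1+\eps)^2(q-1)^2}<(1-\beta)q^2\le q(q-q'),
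\end{equation}
where we used $(1+\eps)(q-1)>q$.

Assign to each batch a piece of its level, in order of increasing level, keeping the assigned pieces edge-disjoint. This is always possible. There are $q(q-q')q^{2t}$ pieces of level $t$, an earlier piece of level $t'\le t$ excludes $q^{2(t-t')}$ of them, and so \eqref{eq:Kraft} leaves one free. Split and sign the assigned pieces as their batches prescribe.

There are at most $n/m\le\sqrt n$ atoms. Each resulting $\sigma$-graph is regular of degree $M|\tilde\mu_i|/m\ge R/4$ for some $i$. Hence an atom lies in at most $4\sqrt n/R=o(m)$ of these graphs, and Lemma \ref{lem:lift} applies. Let $T''$ be the resulting pattern, extended by zeros. Its main eigenvalues are the $\tilde\mu_i$ that were not discarded, and its minor eigenvalues have sum of squares at most $\eps n^2$. With \eqref{eq:round}, this gives the distance bound. The rank of $T''$ is at most $q$ times the number of entries of $\mu''$, which is $o(n)$.
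\end{proof}

Since $T'$ and $T''$ have disjoint supports, $T:=T'+T''$ is a $p$-pattern. Let $\Pi$ be the orthogonal projection onto the range of $T''$, and put $T_0:=(I-\Pi)T'(I-\Pi)$. By the two claims,
\[\|T'-T_0\|_F\le2\|\Pi T'\|_F\le2C_\eps\sqrt{n\rank T''}=o(n).\]
The ranges of $T_0$ and $T''$ are orthogonal, so $\spec(T_0+T'')=\spec T_0\cup\spec T''$ up to zeros. Applying \eqref{eq:HW} twice, we get
\[\dist(\spec T,\mu)\le\dist(\spec T',\mu')+\dist(\spec T'',\mu'')+o(n)=O(\sqrt\eps\,n).\]
In particular, $\|T\|_F^2\ge(\omega-O(\sqrt\eps))n^2$. Lemma \ref{lem:pattern} now yields $\delta_n=O(\eps^{1/4})$ for all large $n$ in the subsequence. As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Extremal values of $\lambda_k$ and related problems}\label{section:extremal}

We now apply Theorem \ref{thm:main} to growing $k$ and to limiting distributions, and then treat fixed $k$.

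\subsection{Hong's problem for growing $k$}

The upper bound is standard.

\begin{lemma}\label{lem:upper}
If $G$ has order $n$ and density $\rho$, and $2\le k<n$, then
\[
\lambda_k(G)\le\frac{1}{k-1}\sum_{i=2}^k\lambda_i(G)\le n\sqrt{\frac{\rho(1-\rho)(n-k)}{(k-1)(n-1)}}.
\]
\end{lemma}

\begin{proof}
Let $x:=\sum_{i=2}^k\lambda_i(G)$, and assume that $x>0$. By \eqref{eq:two_traces}, the last $n-k$ eigenvalues sum to at most $-x$. The Cauchy--Schwarz inequality then gives $x^2/(k-1)+x^2/(n-k)\le\rho(1-\rho)n^2$.
\end{proof}

For the lower bounds, we prescribe two non-zero values.

\begin{lemma}\label{lem:lower}
Let $0<p<1$, let $a,b\to\infty$ be integers with $a+b<n$, and put $x:=n\sqrt{\omega ab/(a+b)}$. There is a $p$-quasirandom sequence such that, for each fixed $\eta>0$,
\[
\lambda_i(G_n)\ge\frac xa-o\Big(\frac n{\sqrt a}\Big)\quad\text{if }i\le(1-\eta)a,\qquad
\lambda_{n-j}(G_n)\le-\frac xb+o\Big(\frac n{\sqrt b}\Big)\quad\text{if }j\le(1-\eta)b.
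\]
\end{lemma}

\begin{proof}
The list with $a$ entries $x/a$, $b$ entries $-x/b$ and $n-1-a-b$ zeros satisfies \eqref{eq:conditions}. Let $G_n$ be given by Theorem \ref{thm:main}. If $\lambda_i(G_n)=x/a-y$ with $y>0$, then $\mu_\ell-\lambda_\ell(G_n)\ge y$ for all $i<\ell\le a+1$. Hence $\eta ay^2=o(n^2)$. The second bound is proved in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hong}]
Both upper bounds follow from Lemma \ref{lem:upper}. For the lower bounds, it suffices to consider sequences along which $k\to\infty$ and $k/n$ converges.

Suppose first that the limit is less than $1$. For small $\eta>0$, apply Lemma \ref{lem:lower} with $a=\lceil k/(1-\eta)\rceil$ and $b=n-1-a$. Since $b/n$ is bounded away from $0$, we obtain
\[\lambda_k(G_n)\ge(1-o(1))\sqrt{\frac{\omega n(n-a)}{a}}.\]
Letting $\eta\to0$ slowly proves the assertion for density $p$. The choice $p=1/2$ gives the lower bound on $\lambda_k(n)$.

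Suppose now that $k/n\to1$ and $n-k\ge2n^{2/3}$. Let $q$ be the largest prime with $q^2\le n-k$. Then $q\sim\sqrt{n-k}$, and $q^3\ge n$ for large $n$. By a theorem of Taylor \cite{Taylor}, there are $q^3+1$ unit vectors in $\R^{q^2-q+1}$ with pairwise inner products $\pm1/q$. Let $X$ be the Gram matrix of $n$ of them, and let $G$ join the pairs with negative inner product. Then
\[2A(G)=J+(q-1)I-qX.\]
The kernel of $X$ has dimension at least $n-q^2\ge k$. So the Courant--Fischer theorem gives $\lambda_k(G)\ge(q-1)/2\sim\frac12\sqrt{n(n-k)/k}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sums}]
In (i), the lower bound follows from Theorem \ref{thm:Hong}, since the sum is at least $k\lambda_k$. The upper bound follows from Lemma \ref{lem:upper} and $\lambda_1\le n=o(\sqrt{nk(n-k)})$.

In (ii), Brooks, Linz and Lu \cite[Theorem 1]{BLL} proved the upper bound $\frac n2\sqrt{1/i+1/(j+1)}$. For the lower bound, apply Lemma \ref{lem:lower} with $p=1/2$, $a=\lceil(i+1)/(1-\eta)\rceil$ and $b=\lceil j/(1-\eta)\rceil$. We have $x/a+x/b=\frac n2\sqrt{1/a+1/b}$, and it remains to let $\eta\to0$.
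\end{proof}

\subsection{Limiting spectral distributions}

\begin{proof}[Proof of Corollary \ref{cor:limits}]
Omitting $\lambda_1$ does not affect the weak limit. So necessity follows from \eqref{eq:two_traces}, by uniform integrability for the mean and Fatou's lemma for the variance.

Conversely, let $\nu$ have mean $0$ and variance $v\le\omega$, and put $j:=\lfloor\sqrt n\rfloor$. Take the averages of the quantile function of $\nu$ over $n-1-2j$ equal intervals, and multiply them by $\sqrt n$. Since the quantile function is square integrable, these numbers are uniformly $o(n)$ and their squares sum to $(v+o(1))n^2$. Append $j$ copies of each of $\pm n\sqrt{(\omega-v)/(2j)}$. The resulting list $\mu$ satisfies \eqref{eq:conditions}, and the distribution of $\mu/\sqrt n$ tends to $\nu$. The graphs given by Theorem \ref{thm:main} therefore satisfy $\nu_{G_n}\to\nu$. For unrestricted density, take $p=1/2$.
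\end{proof}

\subsection{Hong's problem for fixed $k$}

The analogous finiteness question for maximal projection constants was studied by Basso \cite{Basso} and by Kumar, Mohar, Mojallal and Pragada \cite{KMMP2}. The following convexity argument is in the same spirit, and is independent of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $H$ be a graph with at least $k$ vertices, let $B:=A(H)+I$, and let $D$ be a non-negative diagonal matrix of trace $1$. Denote by $\lambda_k(H,D)$ the $k$-th eigenvalue of $D^{1/2}BD^{1/2}$. Since $c_k>0$, we only consider pairs for which this value is positive. Vertices of weight zero can then be deleted. Closed blowups of order $n$ with clique sizes $D_{ii}n+O(1)$ have $k$-th eigenvalue $\lambda_k(H,D)n+O(1)$. Also, $\lambda_k(G,I/n)=(\lambda_k(G)+1)/n$ for any graph $G$ of order $n$. Hence $c_k=\sup\lambda_k(H,D)$.

Put $m:=\binom{k+1}2+2$. Suppose that $H$ has more than $4^{m-1}$ vertices, all of positive weight. By Ramsey's theorem, $H$ has a clique or an independent set $Y$ of size $m$. In both cases, the principal submatrix of $B$ on $Y$ is positive semidefinite. Choose $X$ so that the columns of $D^{1/2}X$ are orthonormal eigenvectors for the $k$ largest eigenvalues of $D^{1/2}BD^{1/2}$. Then
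\[X^\top DX=I_k,\qquad BDX=X\Theta,\]
where $\Theta$ is diagonal and $\Theta\succeq\lambda_k(H,D)I_k$.

The conditions $\tr E=0$ and $X^\top EX=0$ amount to $m-1$ linear equations. So they hold for some non-zero diagonal matrix $E$ supported on $Y$. Scale $E$ so that $D':=D+E$ is non-negative and has a zero on its diagonal. Then $X^\top D'X=I_k$, and since $X^\top EBDX=X^\top EX\Theta=0$,
\[X^\top D'BD'X=\Theta+X^\top EBEX\succeq\Theta.\]
By the Courant--Fischer theorem, $\lambda_k(H,D')\ge\lambda_k(H,D)$. So a vertex can be deleted without loss.

Thus only the finitely many graphs with at most $4^{m-1}$ vertices matter. By compactness, the supremum is attained at one of them, which we take as $H_k$. This also defines $c_k$ by an explicit first-order formula over the reals with rational coefficients. By the Tarski--Seidenberg theorem, $c_k$ is algebraic and computable.
\end{proof}

\end{document}
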